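\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bPhi}{\bar{\Phi}}

\title{The Least Favourable Multinomial Distribution\\ for a Simultaneous Margin of Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surveys are often designed so that every sample proportion lies within a common margin of its population value. Since the proportions are unknown, the design has to guard against the least favourable distribution. The standard rules, which date from 1987, do this only for an upper bound on the error probability. In this paper, we solve the problem for the large-sample error probability itself, at every confidence level of at least 95\%. However many categories are available, the least favourable distribution uses exactly three. At the 95\% level it is uniform on these three, whereas at 99.9\% and above no uniform distribution is least favourable. This gives the exact leading constant in the minimax sample size for learning a discrete distribution in the supremum norm. At the 95\% level the constant is $1.2207$, in place of the tabulated $1.2736$.
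\end{abstract}

\section{Introduction}

Estimating the proportions of several categories is a basic task in opinion polling, ecology and machine learning. A sample size rule for this task should meet three requirements:
\begin{enumerate}[label=R\arabic*., itemsep=0pt]
\item With probability at least $1-\alpha$, all proportions are estimated to within a margin $d$.
\item The guarantee holds whatever the true proportions are.
\item No smaller sample gives the same guarantee.
\end{enumerate}
The rule of \citet{thompson} meets R1 and R2 in large samples. It does so by adding up the error probabilities of the individual categories, and therefore gives up R3. Meeting R3 requires maximising a singular Gaussian probability over a simplex of arbitrary dimension. This probability is neither convex nor concave in the proportions, which move the variances and the correlations at the same time.

We carry out this maximisation for all $\alpha\le 0.05$. The main step is to show that moving the mass of all other categories onto the three largest, starting with the smallest of the three, always increases the error probability. What remains is a problem in the plane, where the probability is explicit.

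To state the problem, let $\Delta_k$ be the set of probability vectors on $k$ categories, where $3\le k\le\infty$. Let $\hat p$ be the vector of sample proportions from $n$ independent observations. The scaled error $\sqrt n(\hat p-p)$ converges to a centred Gaussian vector $X$ with covariance $\operatorname{diag}(p)-pp^\intercal$. For $b>0$, define
\[
A_b(p)=\Prob\Big(\max_i|X_i|>b\Big),\qquad \Omega_k(b)=\sup_{p\in\Delta_k}A_b(p).
\]
We call $p$ \emph{least favourable} at $b$ if it attains the supremum. The paper makes four contributions:
\begin{enumerate}[nosep]
\item \textbf{A reduction to three categories.} At all confidence levels of at least 95\%, $\Omega_k$ does not depend on $k$ and is the maximum of an explicit function of two variables. Up to the 99.5\% level, one variable suffices.
\item \textbf{A closed form at the 95\% level.} The uniform distribution on three categories is the only least favourable one, up to relabelling.
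\item \textbf{Non-uniform worst cases.} At 99.9\% and above, no uniform distribution is least favourable. In the far tail, the worst uniform distribution has only half the worst-case error probability.
\item \textbf{The sharp minimax constant.} No estimator improves on the resulting sample size to first order.
\end{enumerate}

\section{Related work}

\paragraph{Sample size rules.} \citet{goodman} constructs simultaneous intervals for multinomial proportions from Bonferroni's inequality, and \citet{tortora} turns these into a sample size rule. The closest works to ours are \citet{thompson} and \citet{fitzpatrick}. \citet{thompson} considers the sum of the marginal error probabilities, with a worst case that is uniform on $m$ categories. At the 95\% level, this gives $m=3$ and $n=1.27359/d^2$ \citep[see also][]{bromaghin}. \citet{fitzpatrick} give corresponding lower bounds on the limiting coverage of intervals of equal width. These results bound $\Omega_k$ from above, whereas we determine it.

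\paragraph{Evaluating the joint probability.} \citet{sison} approximate rectangular multinomial probabilities, and \citet{kwong} evaluate singular Gaussian probabilities of the kind considered here. Such methods apply to a given $p$. The value of $A_b$ at a uniform distribution is classical, and we do not claim it as new. To our knowledge, the maximiser over all $p$ has not previously been established.

\paragraph{Distribution learning.} The sample complexity of learning a discrete distribution in the supremum norm is of order $\log(1/\alpha)/d^2$, regardless of $k$ \citep[see e.g.][]{canonne}. \citet{kontorovich} give refined bounds that depend on the distribution or on the data. Our results supply the exact worst-case constant as $d\to0$.

\paragraph{Least favourable Gaussian configurations.} \citet{hayter} shows that equal variances are least favourable for pairwise comparisons of independent means. \citet{mulgund} and \citet{jin} show that the regular simplex is least favourable for the one-sided maximum of standardised Gaussian variables. These theorems do not apply here, since our maximum is two-sided and its coordinates are not standardised. Our proofs use a refined Bonferroni inequality in the tradition of \citet{hunter} and \citet{naiman}, together with the derivative formula of \citet{plackett}.

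\section{The Gaussian limit}\label{sec:limit}

This section fixes notation and collects the standard facts we need. The vector $X$ consists of the increments of a Brownian bridge over consecutive intervals of lengths $p_1,p_2,\dots$. In particular, $A_b(p)$ is jointly continuous in $b>0$ and $p\in\Delta_3$. Write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\bPhi=1-\Phi$. For a category with probability $q\in(0,1)$, set
\[
v(q)=q(1-q),\qquad t(q)=\frac{b}{\sqrt{v(q)}},\qquad \psi(q)=2\bPhi(t(q)).
\]
Thus $\psi(q)$ is the error probability of that category. It is increasing on $(0,1/2]$ and largest at $1/2$.

For independent standard Gaussian variables $Z$ and $W$, the function of \citet{owen} is
\[
T(t,a)=\Prob(Z>t,\ 0<W<aZ)=\frac1{2\pi}\int_0^a\frac{e^{-t^2(1+u^2)/2}}{1+u^2}\,du,\qquad t,a\ge0.
\]
If $p$ has exactly three positive entries, then
\begin{equation}\label{eq:three}
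A_b(p)=\sum_{i=1}^3C_i,\qquad
C_i=2T\Big(t(p_i),\sqrt{p_ip_j/p_l}\Big)+2T\Big(t(p_i),\sqrt{p_ip_l/p_j}\Big),
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. Here, $C_i\le\psi(p_i)$ is the probability that $|X_i|$ is the largest error and exceeds $b$ (see Appendix~\ref{app:formulas}).

Let $u_m$ be the uniform distribution on $m$ categories. Under $u_3$, the vector $X$ has the law of $(Z_1-Z_2,Z_2-Z_3,Z_3-Z_1)/3$ for independent standard Gaussian $Z_i$. Hence $A_b(u_3)=\Prob(R>3b)$, where $R$ is the range of $Z_1,Z_2,Z_3$. The upper 5\% point of $R$ is $3.31449\ldots$, and we denote a third of it by
\[
b_0=1.10483\ldots,\qquad\text{so that}\qquad A_{b_0}(u_3)=0.05.
\]

\section{The least favourable distribution}

\subsection{Reduction to three categories}

Suppose that $p$ has at least four positive entries, ordered as $p_1\ge p_2\ge\cdots$. We define its \emph{filled version} $p^*\in\Delta_3$ by
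\[
p_i^*=\max(p_i,\tau),\qquad i=1,2,3,
\]
where $\tau$ is chosen so that the three entries sum to one. Our first result shows that filling makes estimation harder.

\begin{proposition}\label{prop:three}
Let $b\ge b_0$, and let $p$ have at least four, and possibly infinitely many, positive entries. Then $A_b(p)<A_b(p^*)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:three}.
\end{proof}

Thus $\Omega_k(b)=\Omega_3(b)$ for all $k\ge3$ and $b\ge b_0$. The comparison is not a pointwise one. Errors of opposite signs cancel when categories are pooled, so filling can turn a failure into a success for a given sample.

\subsection{The shape of the maximiser}

At the usual confidence level, the remaining maximisation has a symmetric solution.

\begin{proposition}\label{prop:95}
For every probability vector $p$, we have $A_{b_0}(p)\le0.05$. Equality holds if and only if $p$ is uniform on three categories.
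\end{proposition}
\begin{proof}
See Appendix~\ref{app:95}.
\end{proof}

The function $\Omega_3$ is continuous, being a maximum over a compact set. It is strictly decreasing, because $b\mapsto A_b(p)$ is strictly decreasing unless $p$ is a point mass, and it tends to zero. Together, the two propositions therefore give the sharp critical value.

\begin{corollary}\label{cor:r}
For $0<\alpha\le0.05$, let $r(\alpha)$ be the unique solution of $\max_{p\in\Delta_3}A_b(p)=\alpha$. Then, for every $3\le k\le\infty$,
\[
\Omega_k(b)\le\alpha\iff b\ge r(\alpha).
\]
In particular, $r(0.05)^2=b_0^2=1.22065\ldots$.
\end{corollary}

One might expect the maximiser to jump from $u_3$ to $u_2$ as the level increases, as it does in Thompson's table. The next result shows that this is not what happens.

\begin{proposition}\label{prop:shape}
Let $b\ge b_0$, and let $p$ be least favourable at $b$.
\begin{enumerate}[label=(\roman*), nosep]
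\item The vector $p$ has exactly three positive entries.
\item If $b^2\le22/9$, these entries are $x,x,1-2x$ for some $x\in[1/3,1/2)$.
\item If $b^2\ge8/3$, they are not all equal.
\end{enumerate}
Moreover, as $b\to\infty$,
\[
\Omega_k(b)\sim4\bPhi(2b),\qquad\text{whereas}\qquad\sup_mA_b(u_m)\sim2\bPhi(2b).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:shape}.
\end{proof}

At $b^2=22/9$, we have $\Omega_3(b)\le2\psi(1/2)+\psi(1/3)<0.005$. Part (ii) therefore covers all $\alpha\in[0.005,0.05]$. For these levels, $r(\alpha)$ is the solution in $b$ of
\begin{equation}\label{eq:oned}
\max_{0<y\le1/3}\ 4\left\{T\big(t(x),\sqrt y\big)+T\big(t(x),x/\sqrt y\big)+T\big(t(y),\sqrt y\big)\right\}=\alpha,\qquad x=\frac{1-y}2.
\end{equation}
The upper 0.1\% point of $R$ is $5.063$, which exceeds $3\sqrt{8/3}$. Part (iii) therefore covers all $\alpha\le0.001$.

\subsection{Minimax sample size}

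We now return to the multinomial experiment and allow arbitrary estimators. Let $n_k(d,\alpha)$ be the smallest $n$ for which some estimator $\tilde p$ based on $n$ observations satisfies
\[
\sup_{p\in\Delta_k}\Prob_p\big(\|\tilde p-p\|_\infty>d\big)\le\alpha.
\]

\begin{proposition}\label{prop:minimax}
Let $0<\alpha\le0.05$. Then, uniformly in $3\le k\le\infty$,
\[
\lim_{d\to0}d^2\,n_k(d,\alpha)=r(\alpha)^2,
\]
and the sample proportions attain this limit.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:minimax}.
\end{proof}

Two remarks help to interpret these results.

\begin{remark}
With two categories, the two errors are negatives of each other, so there is only one way to fail. A third category of small probability $y$ separates the two errors by an amount of order $\sqrt y$, while their variances fall only by an amount of order $y^2$. This is why $u_2$ is never least favourable. In the far tail, the third category contributes almost no failures of its own, yet it doubles the error probability.
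\end{remark}

\begin{remark}
At $u_2$, Bonferroni's inequality gives $4\bPhi(2b)$ by counting the same event twice. Proposition~\ref{prop:shape} shows that this value is nevertheless the correct worst case to first order as $b\to\infty$. Removing the double counting while still restricting attention to uniform distributions would give an invalid rule.
\end{remark}

\section{Numerical illustrations}

\subsection{Sample sizes at the 95\% level}

Table~\ref{tab:n} compares Thompson's rule with $\lceil r(0.05)^2/d^2\rceil$. The saving is about 4\%, and by Proposition~\ref{prop:minimax} no further saving is possible to first order. Equivalently, the sharp simultaneous margin of error is $1.105/\sqrt n$, compared with $0.980/\sqrt n$ for a single proportion.

\begin{table}[ht]
\centering
\caption{\textbf{Sample sizes for 95\% simultaneous confidence.} Both rows are based on the Gaussian limit and apply to any number of categories.}
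\label{tab:n}
\begin{tabular}{lrrrr}
\toprule
Margin $d$ & $0.10$ & $0.05$ & $0.03$ & $0.01$\\
\midrule
\citet{thompson} & 128 & 510 & 1416 & 12736\\
Corollary~\ref{cor:r} & 123 & 489 & 1357 & 12207\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Calibration at the 99.9\% level}

Suppose that an analyst evaluates the Gaussian probability exactly, but only at uniform distributions. At $\alpha=0.001$, the worst of these is $u_3$, which leads to $b=1.688$. For $p=(0.45,0.45,0.10)$, formula \eqref{eq:three} then gives an error probability of about $0.0012$, roughly a fifth above the nominal value.

\section{Conclusion}

We have identified the hardest multinomial distributions to estimate within a common margin, at all confidence levels of at least 95\%. They have exactly three categories. They are uniform at the 95\% level and non-uniform at very high levels. The corresponding critical value is the exact constant in the minimax sample size, for finite and countable sets of categories alike.

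\paragraph{Limitations and future work.} First, we do not settle confidence levels below 95\%, where more than three categories can be needed. Second, we obtain a closed form only at the 95\% level. At higher levels, the answer is the explicit maximum in \eqref{eq:oned} or Corollary~\ref{cor:r}. We expect \eqref{eq:oned} to remain valid for $\alpha<0.005$, but have not proved this. Finally, like the classical rules, our constants refer to large samples. At a fixed $n$, discreteness can push the error probability above its limit, so the entries of Table~\ref{tab:n} are not finite-sample guarantees.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetable}{A.\arabic{table}}
\setcounter{equation}{0}
\setcounter{table}{0}

\section{Derivations}

The only numerical inputs below are values of $\phi$, $\Phi$ and $T$ at finitely many explicit points.

\subsection{Formulas for three categories}\label{app:formulas}

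We first derive \eqref{eq:three}. Three numbers sum to zero here, so $|X_i|$ is the largest exactly when $X_j$ and $X_l$ both have the opposite sign to $X_i$. With $Z=X_i/\sqrt{v(p_i)}$, we can write
\[
X_j=-\frac{p_j}{1-p_i}X_i+\sqrt{\frac{p_jp_l}{1-p_i}}\,W,\qquad
X_l=-\frac{p_l}{1-p_i}X_i-\sqrt{\frac{p_jp_l}{1-p_i}}\,W,
\]
where $W$ is standard Gaussian and independent of $Z$. For $Z>0$, both are negative exactly when
\[
-Z\sqrt{p_ip_l/p_j}<W<Z\sqrt{p_ip_j/p_l}.
\]
The case $Z<0$ is symmetric, which gives \eqref{eq:three}.

Next, define $G(q)=t(q)\phi(t(q))/v(q)$, so that $\psi'(q)=(1-2q)G(q)$. Since $1/v(q)=1/q+1/(1-q)$,
\[
(\log G)''(q)=\sum_{z\in\{q,\,1-q\}}\frac1{z^2}\Big(\frac32-\frac{b^2}z\Big),
\]
where the sum always has two terms. For $b\ge b_0$ and $q\le1/2$, the term $z=q$ is below $-3.6$ and the term $z=1-q$ is below $1.2$. Hence
\begin{equation}\label{eq:G}
G\text{ is strictly log-concave on }(0,1/2]\text{ whenever }b\ge b_0.
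\end{equation}

We also need a bound for three categories that do not exhaust the mass. For bridge increments $Y,Y'$ over disjoint intervals of lengths $q,w$, let $O(q,w)=2\Prob(Y>b,\,Y'<-b)$. For positive $x_1,x_2,x_3$ with sum at most one, set
\[
U(x)=\sum_{i=1}^3\psi(x_i)-\sum_{i<j}O(x_i,x_j).
\]
This expression is smooth on the open set where $x_i>0$ and $x_i+x_j<1$ for all $i\ne j$.

\begin{lemma}\label{lem:U}
Let $X_1,X_2,X_3$ be bridge increments over disjoint intervals of lengths $x_1,x_2,x_3$. Then $\Prob(\max_{i\le3}|X_i|>b)\le U(x)$, with equality if $x_1+x_2+x_3=1$. Moreover, writing $q=x_3$,
\begin{equation}\label{eq:dU}
\frac{\partial U}{\partial x_3}=G(q)\left[(1-2q)\big\{1-\bPhi(a_1)-\bPhi(a_2)\big\}-q\sum_{i=1}^2\frac{\phi(a_i)}{a_i}\right],
\qquad a_i=b\sqrt{\frac{1-q-x_i}{x_i(1-q)}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N_+$ and $N_-$ count the increments above $b$ and below $-b$. Then
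\[
U(x)=\E[N_++N_--N_+N_-]=\E[1-(1-N_+)(1-N_-)].
\]
The integrand is $0$ if both counts vanish, and $1$ if either count equals one. Since $N_++N_-\le3$, the only other case is that one count is zero and the other is at least two. The integrand then exceeds $1$. This last case is impossible if the three increments sum to zero, which proves the first claim.

The quantity $O(q,w)/2$ is the probability that two standard Gaussian variables with correlation $\rho=\sqrt{qw/\{(1-q)(1-w)\}}$ exceed $t(q)$ and $t(w)$. The derivative of such a probability in $\rho$ is the bivariate density at the two thresholds \citep{plackett}. Set
\[
a=\frac{t(w)-\rho\,t(q)}{\sqrt{1-\rho^2}}=b\sqrt{\frac{1-q-w}{w(1-q)}}.
\]
Using $\partial\rho/\partial q=\rho/\{2v(q)\}$ and $\rho/\sqrt{1-\rho^2}=q\,t(q)/a$, we obtain
\[
\frac{\partial O}{\partial q}=\psi'(q)\bPhi(a)+\frac{\phi(t(q))\phi(a)}{\sqrt{1-\rho^2}}\,\frac{\rho}{v(q)}
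=G(q)\Big\{(1-2q)\bPhi(a)+q\frac{\phi(a)}a\Big\}.
\]
This gives \eqref{eq:dU}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}\label{app:three}

Let $g(q)=\psi(q)/q$ be the error probability per unit of mass. The next lemma shows that mass added to the smallest of three categories contributes more than it could in any smaller category.

\begin{lemma}\label{lem:key}
Let $b\ge b_0$. Then $g$ is increasing on $(0,1/4]$. If $x_1\ge x_2\ge x_3=q>0$ and $x_1+x_2+x_3\le1$, then
\[
\frac{\partial U}{\partial x_3}>g\big(\min(q,1/4)\big).
\]
\end{lemma}

\begin{proof}
Note that $q\le1/3$. Set $\omega(q)=q/(1-2q)$, $c=b/\sqrt{1-q}$ and $\ell(a)=\bPhi(a)+\omega(q)\phi(a)/a$. By \eqref{eq:dU},
\[
\frac{\partial U}{\partial x_3}=\psi'(q)\{1-\ell(a_1)-\ell(a_2)\}.
\]
Since $1-q-x_2\ge x_1\ge x_2$, we have $a_2\ge c$. Since $1-q-x_1\ge q$ and $x_1\le1-2q$, we have $a_1\ge c\sqrt{\omega(q)}$. The function $\ell$ is decreasing, and $\ell(c\sqrt{\omega})=F(c,\sqrt\omega)$, where
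\[
F(c,s)=\bPhi(cs)+\frac{s\,\phi(cs)}c.
\]
For $c>1$ and $s\ge0$, $F$ is non-increasing in $c$, and also in $s$, because $\partial_sF=\phi(cs)(1/c-c-cs^2)<0$. Therefore, for $q\in[q_-,q_+]$ and all $b\ge b_0$,
\begin{equation}\label{eq:Lambda}
\ell(a_1)+\ell(a_2)\le\Lambda:=F\Big(c_-,\sqrt{\omega(q_-)}\Big)+\bPhi(c_-)+\omega(q_+)\frac{\phi(c_-)}{c_-},\qquad c_-=\frac{b_0}{\sqrt{1-q_-}}.
\end{equation}

Now consider the ratio $\Gamma(q)=\psi'(q)/g(\min(q,1/4))$. For $q\le1/4$,
\[
\Gamma(q)=\frac{q\psi'(q)}{\psi(q)}=\frac{t(q)\phi(t(q))}{\bPhi(t(q))}\cdot\frac{1-2q}{2(1-q)}.
\]
The Gaussian hazard $\phi/\bPhi$ is increasing, so this expression decreases in $q$ and increases in $b$. For $1/4\le q\le1/3$, write $t_4=t(1/4)\ge t(q)$. Then
\[
\Gamma(q)=\frac{(1-2q)G(q)}{4\psi(1/4)}=\frac{1-2q}{8v(q)}\;t(q)\,\frac{\phi(t_4)}{\bPhi(t_4)}\,e^{\{t_4^2-t(q)^2\}/2}.
\]
This is log-concave in $q$ by \eqref{eq:G}, and it again increases in $b$. On each interval of Table~\ref{tab:bounds}, the minimum of $\Gamma$ is thus attained at $b=b_0$ and at an endpoint (the right endpoint for the first three intervals).

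\begin{table}[ht]
\centering
\caption{Bounds used in Lemma~\ref{lem:key}. Each entry is rounded in the conservative direction.}
\label{tab:bounds}
\begin{tabular}{lccccc}
\toprule
Range of $q$ & $(0,\frac18]$ & $[\frac18,\frac15]$ & $[\frac15,\frac14]$ & $[\frac14,\frac3{10}]$ & $[\frac3{10},\frac13]$\\
\midrule
Upper bound on $\Lambda$ in \eqref{eq:Lambda} & 0.668 & 0.613 & 0.567 & 0.536 & 0.483\\
Lower bound on $\Gamma$ & 4.7 & 3.1 & 2.43 & 2.33 & 2.09\\
Lower bound on $(1-\Lambda)\Gamma$ & 1.56 & 1.19 & 1.05 & 1.08 & 1.08\\
\bottomrule
\end{tabular}
\end{table}

The table shows that $(1-\Lambda)\Gamma>1$ throughout, which is the claimed inequality. It also shows that $q\psi'(q)>\psi(q)$ on $(0,1/4]$, so $g$ is increasing there.
\end{proof}

To prove the proposition, let $M=\sum_{j\ge4}p_j>0$. We have $p_4\le1/4$, so Lemma~\ref{lem:U}, the union bound and the monotonicity of $g$ give
\[
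A_b(p)\le U(p_1,p_2,p_3)+\sum_{j\ge4:\,p_j>0}\psi(p_j)\le U(p_1,p_2,p_3)+Mg(p_4).
\]
Move from $(p_1,p_2,p_3)$ to $p^*$ along the path $x_i(s)=\max(p_i,s)$, for $p_3\le s\le\tau$. Every coordinate that is moving is a smallest coordinate, and its value is $s\ge p_4$. By Lemma~\ref{lem:key} and the symmetry of $U$, the corresponding partial derivative exceeds $g(p_4)$. The total mass added is $M$, and hence
\[
U(p^*)>U(p_1,p_2,p_3)+Mg(p_4)\ge A_b(p).
\]
Finally, $U(p^*)=A_b(p^*)$ by the equality case of Lemma~\ref{lem:U}. \qed

\subsection{Proof of Proposition~\ref{prop:95}}\label{app:95}

Fix $b=b_0$. By Proposition~\ref{prop:three}, it suffices to consider $p\in\Delta_3$ with $p_1\ge p_2\ge p_3$. If $p_3=0$, then $A_b(p)\le\psi(1/2)<0.03$, so we assume $p_3>0$.

\paragraph{A separable bound.} The second arguments of $T$ in $C_i$ have the form $\sqrt q\,e^{\pm s}$, with $q=p_i$ and $s\ge0$. The derivative of $C_i$ in $s$ is a positive multiple of $f(\sqrt q\,e^s)-f(\sqrt q\,e^{-s})$, where $f(a)=ae^{-t(q)^2a^2/2}/(1+a^2)$. Since $t(q)^2q=b^2/(1-q)>1$,
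\[
\frac{f(\sqrt q\,e^s)}{f(\sqrt q\,e^{-s})}\le\exp\{2s-t(q)^2q\sinh2s\}\le1.
\]
Thus $C_i$ is largest at $s=0$, and
\begin{equation}\label{eq:sep}
A_b(p)\le\sum_{i=1}^3h(p_i),\qquad h(q)=4T\big(t(q),\sqrt q\big)\le\psi(q).
\end{equation}
Equality holds at $u_3$, so $3h(1/3)=0.05$.

\paragraph{The shape of $h$.} We have $\partial_tT(t,a)=-\phi(t)\{\Phi(at)-1/2\}$. With $c=b/\sqrt{1-q}$, differentiation gives $h'=GL$, where
\[
L=(1-2q)H+\kappa w,\qquad H=2\Phi(c)-1,\quad\kappa=\frac{2\phi(c)}c,\quad w=\frac{q(1-q)}{1+q}.
\]
We claim that $L$ is concave on $(0,1/2]$. On this interval $1<c^2<2.45$, and derivatives in $q$ satisfy
\[
H'=\frac{c^3\phi(c)}{b^2}>0,\quad H''=\frac{3-c^2}{2(1-q)}H',\quad
\kappa'=-(1+c^{-2})H',\quad\kappa''=\frac{c^4-2c^2-1}{2b^2}H'.
\]
Also $0<w\le1/4$, $w'\ge-1/9$ and $w''<0$. It follows that $(1-2q)H''\le H'$, $\kappa''w\le H'/2$ and $2\kappa'w'\le H'/2$. Therefore
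\[
L''=-4H'+(1-2q)H''+\kappa''w+2\kappa'w'+\kappa w''\le-2H'<0.
\]
As $L$ is positive on $(0,1/2]$, \eqref{eq:G} shows that $h'$ is strictly log-concave there. For $q\ge1/2$, dropping the first term of $L$ gives
\[
h'(q)\le\frac{e^{-b^2(1+q)/\{2v(q)\}}}{\pi\sqrt q\,(1+q)}\le\frac{e^{-3b^2}}{\pi}<0.009.
\]
We use the following values, which are rounded to the digits shown:
\begin{gather*}
\psi(\tfrac1{10})=0.00023,\quad\psi(\tfrac14)=0.01073,\quad\psi(\tfrac12)=0.02713,\quad h(\tfrac14)=0.00906,\quad h(\tfrac25)=0.02156,\\
h'(\tfrac14)=0.0923,\quad h'(\tfrac13)=0.0848,\quad h'(\tfrac25)=0.0601.
\end{gather*}
Let $x$ be $1/3$ or $2/5$. Since $h'(1/4)>h'(x)>0.009$, we have $h'>h'(x)$ on $[1/4,x)$ and $h'<h'(x)$ on $(x,1)$. Hence
\begin{equation}\label{eq:tangent}
h(q)\le h(x)+h'(x)(q-x),\qquad 1/4\le q<1,
\end{equation}
with equality only at $q=x$.

\paragraph{Four cases.}
\begin{enumerate}[label=(\alph*)]
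\item If $p_3\ge1/4$, apply \eqref{eq:tangent} with $x=1/3$ to each term of \eqref{eq:sep}. This gives $A_b(p)\le0.05$, with equality only at $u_3$.
\item If $p_2\le1/4$, then $A_b(p)\le\psi(1/2)+2\psi(1/4)<0.0487$.
\item If $p_3\le1/10$, we use $T(t,a)\le\bPhi(t)/2$ and $T(t,a)\le ae^{-t^2/2}/(2\pi)$ for the two terms of $C_2$. Since $t(p_2)\ge2b$ and $p_2p_3/p_1\le1/10$,
\[
A_b(p)\le\psi(\tfrac12)+\Big\{\tfrac12\psi(\tfrac12)+\frac{e^{-2b^2}}{\pi\sqrt{10}}\Big\}+\psi(\tfrac1{10})<0.0498.
\]
\item Otherwise, $p_2>1/4$ and $1/10<p_3<1/4$. Applying \eqref{eq:tangent} with $x=2/5$ to $p_1$ and $p_2$ gives
\[
A_b(p)\le J(p_3),\qquad J(y)=2h(\tfrac25)+h'(\tfrac25)(\tfrac15-y)+h(y).
\]
The function $h'$ is log-concave and $h'(1/4)>h'(2/5)$. On $[1/10,1/4]$, the derivative $J'$ can therefore change sign only from negative to positive, so $J$ is largest at an endpoint. The values above give $J(1/10)<0.0495$ and $J(1/4)<0.0493$. \qed
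\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:shape}}\label{app:shape}

\paragraph{Part (i).} Proposition~\ref{prop:three} excludes more than three positive entries. With at most two, $A_b(p)\le2\bPhi(2b)$. Now take $p=(x,x,y)$ with $x=(1-y)/2$, and write $t=t(x)=2b/\sqrt{1-y^2}$. By \eqref{eq:three} and the definition of $T$,
\begin{equation}\label{eq:lower}
A_b(p)\ge4T(t,\sqrt y)+4T(t,x/\sqrt y),\qquad T(t,a)\ge\bPhi(t)\big\{\tfrac12-\bPhi(at)\big\}.
\end{equation}
As $y\to0$, this gives $A_b(p)\ge2\bPhi(2b)+(2/\pi)e^{-2b^2}\sqrt y+O(y)$. The right-hand side exceeds $2\bPhi(2b)$ for small $y>0$.

\paragraph{A derivative formula.} Let $p_1\ge p_2$ and $p_3$ be positive and sum to one. Let $D$ be the derivative of $A_b(p_1+\varepsilon,p_2-\varepsilon,p_3)$ at $\varepsilon=0$. Writing $\phi_q$ for the $N(0,q)$ density,
\[
1-A_b(p)=\sqrt{2\pi}\iint_{|x|,\,|y|,\,|x+y|\le b}\phi_{p_1}(x)\phi_{p_2}(y)\phi_{p_3}(x+y)\,dx\,dy.
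\]
By the heat equation, the derivative in $\varepsilon$ of the product of the first two factors is
\[
\tfrac12(\partial_x^2-\partial_y^2)\big[\phi_{p_1}(x)\phi_{p_2}(y)\big]
=-\tfrac12(\partial_x-\partial_y)\Big[\Big(\frac x{p_1}+\frac y{p_2}\Big)\phi_{p_1}(x)\phi_{p_2}(y)\Big].
\]
We integrate this along the chords $x+y=s$. For $s\in[0,b]$, the chord runs from $x=s-b$ to $x=b$, and negative $s$ contribute equally. Set
\[
Y=\frac{s(2b-s)}2,\qquad\sigma=\frac12\Big(\frac1{p_2}+\frac1{p_1}\Big),\qquad\delta=\frac12\Big(\frac1{p_2}-\frac1{p_1}\Big).
\]
Using $\phi_q(b-s)=\phi_q(b)e^{Y/q}$, we obtain
\begin{equation}\label{eq:D}
D=2\sqrt{2\pi}\,\phi_{p_1}(b)\phi_{p_2}(b)\int_0^b\phi_{p_3}(s)e^{\sigma Y}\big\{s\sigma\sinh(\delta Y)-(2b-s)\delta\cosh(\delta Y)\big\}\,ds.
\end{equation}
Let $\eta=2/\sigma=4p_1p_2/(p_1+p_2)$, which is below $1$. Let $z$ have density proportional to $e^{-z^2/p_2}$ on $[-b/2,b/2]$, so that $0<\E z^2<p_2/2$. Substituting $s=b/2+z$ shows that
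\begin{equation}\label{eq:I}
I:=\int_0^b(2b-s)(s^2-\eta)e^{s(b-s)/p_2}\,ds\quad\text{has the sign of}\quad\frac{b^2}4-\eta+\frac{\E z^2}3.
\end{equation}

\paragraph{Part (ii).} Let $p_1\ge p_2\ge p_3>0$ be least favourable. It is an interior maximiser of $U$ on $\Delta_3$, so the three partial derivatives of $U$ agree and $D=0$. If $p_2<1/4$, then $p_1>1/2$. In that case \eqref{eq:dU} gives $\partial U/\partial x_1<0$, whereas Lemma~\ref{lem:key} gives $\partial U/\partial x_3>0$. Hence $p_2\ge1/4$.

Suppose that $p_1>p_2$, so that $\delta>0$. Insert the inequality $\sinh u\le u\cosh u$ into \eqref{eq:D}. This bounds $D$ from above by a positive multiple of
\[
\int_0^b(2b-s)(s^2-\eta)e^{s(b-s)/p_2}m(s)\,ds,\qquad m(s)=e^{-s^2(1/p_3-1/p_2)/2}\big(1+e^{-2\delta Y}\big).
\]
The function $m$ is positive and non-increasing on $[0,b]$. The rest of the integrand changes sign once, from negative to positive, at $\sqrt\eta<b$. The integral is therefore at most $m(\sqrt\eta)I$.

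We show that $I<0$. By \eqref{eq:I} and $b^2\le22/9$, it suffices to check that $\eta\ge11/18+p_2/6$. If $p_2\ge1/3$, this follows from $\eta\ge2p_2$. If $1/4\le p_2\le1/3$, then $p_1\ge1-2p_2$ gives
\[
\eta\ge\frac{4p_2(1-2p_2)}{1-p_2}\ge\frac23\ge\frac{11}{18}+\frac{p_2}6,
\]
where the middle inequality is equivalent to $(3p_2-1)(4p_2-1)\le0$. Thus $D<0$, a contradiction, and so $p_1=p_2$.

\paragraph{Part (iii).} Take $p=(1/3+\varepsilon,1/3-\varepsilon,1/3)$ in \eqref{eq:D}. As $\varepsilon\downarrow0$, the ratio $D/\delta$ tends to a positive multiple of $I$, evaluated at $p_2=1/3$ and $\eta=2/3$. By \eqref{eq:I}, this limit is positive when $b^2\ge8/3$. Thus $A_b$ increases strictly along this path for small $\varepsilon>0$, and $u_3$ is not a maximiser.

\paragraph{The far tail.} By Proposition~\ref{prop:three}, $\Omega_k(b)\le2\psi(1/2)+\psi(1/3)$. Moreover, $\psi(1/3)=o(\bPhi(2b))$ as $b\to\infty$. For the lower bound, take $y=b^{-3/2}$ in \eqref{eq:lower}. Then $t^2-4b^2\to0$ and $t\sqrt y\to\infty$, so both values of $T$ are $(1/2+o(1))\bPhi(2b)$. Hence $\Omega_k(b)\sim4\bPhi(2b)$.

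For $m\ge4$, the filled version of $u_m$ is $u_3$. Thus $A_b(u_m)\le3\psi(1/3)$ for all $m\ge3$, while $A_b(u_2)=2\bPhi(2b)$. \qed

\subsection{Proof of Proposition~\ref{prop:minimax}}\label{app:minimax}

\paragraph{Upper bound.} We use the following coupling of \citet{bretagnolle}. For $n\ge2$, the uniform empirical process $\mathbb G_n$ and a Brownian bridge $B$ can be constructed on one space so that
\[
\Prob\Big(\|\mathbb G_n-B\|_\infty>\frac{x+12\log n}{\sqrt n}\Big)\le2e^{-x/6},\qquad x>0.
\]
The vector $\sqrt n(\hat p-p)$ has the law of the increments of $\mathbb G_n$ over consecutive intervals of lengths $p_i$. Taking $x=6\log n$ gives, for large $n$,
\[
\sup_{p\in\Delta_\infty}\Prob_p\big(\sqrt n\|\hat p-p\|_\infty>b\big)\le\Omega_\infty\Big(b-\frac{36\log n}{\sqrt n}\Big)+\frac2n.
\]
For $b>r(\alpha)$, the right-hand side tends to $\Omega_3(b)<\alpha$. Hence, for small $d$, the sample proportions meet the requirement with $n=\lceil b^2/d^2\rceil$, for all $k$ at once.

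\paragraph{Lower bound.} Since $n_k\ge n_3$, it suffices to take $k=3$. Let $p^\circ$ be least favourable at $r(\alpha)$. It has three positive entries by Proposition~\ref{prop:shape}, so the trinomial model is differentiable in quadratic mean at $p^\circ$, with non-singular Fisher information. The local asymptotic minimax theorem \citep[Theorem~8.11]{vdv} states that, for any bowl-shaped loss, the lower limit of the maximal risk of any sequence of estimators is at least the expected loss under the efficient Gaussian limit. Here that limit is $X$. Fix $0<b<r(\alpha)$ and use the bowl-shaped loss $1\{\|\cdot\|_\infty>b\}$. Then every sequence $\tilde p_n$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{p\in\Delta_3}\Prob_p\big(\sqrt n\|\tilde p_n-p\|_\infty>b\big)\ge A_b(p^\circ)>\alpha.
\]
Consequently, for all large $n$, no estimator achieves the margin $b/\sqrt n$ with error probability at most $\alpha$. For small $d$, the sample size $\lfloor b^2/d^2\rfloor$ is therefore insufficient. So is every smaller one, because observations can be discarded. Letting $b\to r(\alpha)$ in both bounds completes the proof. \qed

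\end{document}
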